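\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Placing Coins on a Shelf Almost Optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $n$ disks, and want to stand them on the $x$-axis without overlap so that their horizontal span is as small as possible. Alt et al.\ approximated this problem within a factor of $4/3$ and left the existence of a polynomial-time approximation scheme open. We give a deterministic $(1+\eps)$-approximation that runs in time $O(n\log n)+2^{\tilde O(\eps^{-3/2})}$. If the ratio between the largest and the smallest radius is bounded, the second term drops to $2^{\tilde O(1/\eps)}$, and we prove that this power of $1/\eps$ is optimal under the Exponential Time Hypothesis. We also show that the problem is NP-hard for every bound on the ratio that exceeds four, matching the known exact algorithm for ratios below four.
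\end{abstract}

\section{Introduction}

Many geometric packing problems can be approximated by separating scales. One discards the objects of a few size ranges, chosen so that their total area is small, and the remaining size classes are then so far apart that they can be packed almost independently. This works because the cost of a packing is roughly the \emph{sum} of the costs of its scales.

We study a problem where the cost behaves like the \emph{maximum} over the scales. A \emph{placement} of a family of disks puts every disk above the $x$-axis and tangent to it, with pairwise disjoint interiors. Its \emph{span} is the width of the narrowest vertical strip containing it, and we seek the minimum span $\OPT$. Small disks can use the room underneath larger ones. It is therefore possible that each of many scales, taken alone, already needs a constant fraction of $\OPT$, and then no scale can be discarded.

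Throughout, $\rho$ is the ratio between the largest and the smallest radius, and $\tilde O$ hides powers of $\log(1/\eps)$.

\subparagraph{Related work.}
Alt et al.~\cite{alt} introduced the problem. They gave a $4/3$-approximation and an exact algorithm for $\rho<4$, both running in $O(n\log n)$ time, and proved NP-hardness for $\rho\le36$. We know of no later improvement of these bounds. D\"urr et al.~\cite{duerr} studied the analogous \emph{triangle scheduling problem}, and obtained a $3/2$-approximation and a quasi-polynomial approximation scheme. Alt et al.\ remarked that this scheme seems to carry over to disks, and left open whether polynomial time is possible.

Falconi~\cite{falconi} uses linear programs over short sequences of disks to characterize the asymptotic optimum for the radii $1,\dots,n$. Miyazawa et al.~\cite{miyazawa} and Dell'Arriva et al.~\cite{dellarriva} separate scales to pack circles and other shapes into bins. Their analyses charge the discarded objects to area.

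Chen, Jansen, and Zhang~\cite{cjz} and Chen, Tao, and Verschae~\cite{ctv} proved lower bounds for approximation schemes in scheduling under the Exponential Time Hypothesis (ETH). Our lower bound follows their strategy of encoding a formula in numbers of almost linear magnitude. From~\cite{ctv} we take the idea of combining a gap formula with progression-free sets.

\subparagraph{Our results.}
Our main result, Theorem~\ref{thm:scheme} in Section~\ref{sec:scheme}, is a deterministic algorithm that finds a placement of span at most $(1+\eps)\OPT$ in time
\[
O(n\log n)+2^{\tilde O(\eps^{-3/2})}.
\]
For bounded $\rho$ the time is $O(n\log n)+2^{\tilde O(1/\eps)}$. The algorithm also applies to triangle scheduling.

The key step is to discard \emph{different scales in different parts of the shelf}. Every scale then loses only an $\eps$-fraction of the room available to it, and since cost is a maximum over scales, all discarded disks together fit on a short extra piece of shelf. This is a variant of the shifting technique~\cite{hm}. We combine it with guessing at portals, in the spirit of Arora~\cite{arora}, and with a configuration linear program~\cite{kk} that is rounded using discrepancy, as has been done for bin packing~\cite{epr}.

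After collecting some tools in Section~\ref{sec:prelim}, we first establish the limits of what can be achieved. In Section~\ref{sec:np} we lower the bound $36$ for NP-hardness to any constant larger than four. Unless $\mathrm P=\mathrm{NP}$, the constant four is best possible. In Section~\ref{sec:eth} we show that ETH excludes running time $2^{O(1/\eps^{1-\delta})}n^{O(1)}$ for every $\delta>0$, even if $\rho\le9$. This determines the optimal power of $1/\eps$ for every fixed bound of at least nine on $\rho$. For unrestricted $\rho$, a gap between the powers $1$ and $3/2$ remains.

\section{Preliminaries}\label{sec:prelim}

All disks stand on the $x$-axis. As in~\cite{alt}, the \emph{footpoint} of a disk is its point of tangency, and the \emph{size} $a$ of a disk $A$ is the square root of its radius. Two disks \emph{overlap} if their interiors meet. By Pythagoras' theorem, $A$ and $B$ overlap if and only if their footpoint distance is less than $2ab$~\cite[Lemma~1]{alt}. The \emph{extent} of a disk is its projection to the axis. A disk \emph{lies in} an interval that contains its extent, and it \emph{crosses} the interior points of its extent. In running times we count arithmetic operations on the input radii at unit cost.

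\begin{lemma}\label{lem:shield}
Let the footpoints of $A,B,C$ appear in this order, and let $b\ge\min\{a,c\}$. If $B$ overlaps neither $A$ nor $C$, then $A$ and $C$ do not overlap.
\end{lemma}
\begin{proof}
Their footpoint distance is at least $2ab+2bc\ge2ac$.
\end{proof}

For a family $\cD$ of disks, let $\cD(r)$ be the number of its members of radius at least $r$. The \emph{load} of $\cD$ is $\lambda(\cD)=\max_{r>0}r\,\cD(r)$. The load of a union is at most the sum of the loads. The next lemma shows that the load determines the optimum up to a constant factor. Its upper bound uses Ford circles~\cite{ford}.

\begin{lemma}\label{lem:load}
A family of $n$ disks with load $\lambda$ satisfies $2\lambda\le\OPT\le34\lambda$. A placement of span at most $34\lambda$ can be found in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Any $j$ disks of radius at least $r$ need span $2rj$, which gives the lower bound.

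At least $Q^2(1-\sum_{j\ge2}j^{-2})\ge Q^2/3$ pairs in $\{1,\dots,Q\}^2$ are coprime. So at least $Q^2/6$ reduced fractions in $(0,1]$ have denominator at most $Q$. If we list the reduced fractions $p_i/q_i\in(0,1]$ by increasing denominator, then $q_i\le\lceil\sqrt{6i}\rceil\le4\sqrt i$. The $i$-th largest disk has radius $r_i\le\lambda/i$, and we give it the footpoint $32\lambda p_i/q_i$. Two footpoints have distance at least
\[
\frac{32\lambda}{q_iq_j}\ge\frac{2\lambda}{\sqrt{ij}}\ge2\sqrt{r_ir_j}.
\]
All radii are at most $\lambda$, so the span is at most $34\lambda$. The fractions are found with $O(n)$ gcd computations.
\end{proof}

Let $u$ be an integer power of two. A disk belongs to \emph{octave}~$u$ if its radius is in $(u/2,u]$. Non-overlapping disks of octave $u$ have footpoints more than $u$ apart. We will repeatedly use the following facts.
\begin{itemize}
\item[(O1)] Among non-overlapping disks of octave $u$, at most two cross a given point. At most $y/u$ of them lie in a given interval of length $y$, and at most $y/u+1$ have their footpoint in it.
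\item[(O2)] A family with at most $\eta/u$ disks in every octave $u$ has load at most $2\eta$, since $\sum_{u\ge r}1/u\le2/r$.
\end{itemize}

\begin{lemma}\label{lem:clean}
Let $\gamma<1$ be a power of two. Let $\cS$ be a set of disks lying in $[0,1]$ such that the radii of any two overlapping members differ by a factor of at least $1/\gamma$. Then the members of $\cS$ that overlap a larger member have load $O(\sqrt\gamma)$.
\end{lemma}
\begin{proof}
Members of the same octave do not overlap. If a member of octave $u$ overlaps a larger member of octave $U$, then $U\ge u/\gamma$, and their footpoint distance is less than $2\sqrt{Uu}$. By (O1), octave $U$ has at most $1/U$ members, and each of them overlaps at most $4\sqrt{U/u}+1\le5\sqrt{U/u}$ members of octave $u$. Now $\sum_{U\ge u/\gamma}5/\sqrt{Uu}\le18\sqrt\gamma/u$, and (O2) applies.
\end{proof}

\section{NP-Hardness Beyond Ratio Four}\label{sec:np}

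\begin{theorem}\label{thm:np}
For every constant $\rho_0>4$, deciding whether $\OPT\le w$ is strongly NP-hard for instances with $\rho\le\rho_0$.
\end{theorem}

We reduce from \textsc{Numerical Matching with Target Sums}, which is strongly NP-hard~\cite[Problem~SP17]{gj}. An instance consists of integers $x_i,y_i,t_i\in\{1,\dots,U\}$ for $1\le i\le m$, with $\sum_i(x_i+y_i)=\sum_it_i$. The question is whether the $x$'s can be matched with the $y$'s so that the $m$ sums form the multiset of the $t$'s.

Let $\nu=3m+1$ and $H=13U$. Let $\theta$ be the reciprocal of the smallest integer for which $\theta\le1/(4\nu H^2)$ and $4(1+\theta H)^2\le\rho_0$. Each of our disks has an integer \emph{weight} in $[0,H]$.
\begin{itemize}
\item There are $\nu$ \emph{large} disks, where weight $\alpha$ means size $1+\theta\alpha$. They are $m+1$ disks of type $F$ with weight $0$, $m$ disks of type $X$ with weights $3U+x_i$, and $m$ disks of type $Y$ with weights $9U+y_i$.
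\item There are $\nu-1$ \emph{small} disks, where weight $\beta$ means size $\frac12+\frac14\theta\beta$. Their weights are $3U+x_i$, $9U+y_i$, and $12U+t_i$, for $1\le i\le m$.
\end{itemize}
Then $\rho\le\rho_0$, and the radii have a common denominator that is polynomial in $m$ and $U$. If $S$ is the total weight of the large disks, then the small disks have total weight $2S$. We set $w=2\nu+4\theta S+\theta/2$, and note that $w<2\nu+1/4$.

The footpoints of the large disks cut the span of a placement into two \emph{ends} of length at least $1$ and $\nu-1$ \emph{gaps} of length at least $2$. An end containing the footpoint of a small disk has length at least $5/4$. A gap containing two has length at least $5/2$. So if the span is at most $w$, the order of the footpoints is \emph{alternating}: every gap has exactly one small disk.

\begin{lemma}\label{lem:alt}
An alternating order can be realized with span at most $w$ if and only if $\beta\le\alpha+\alpha'$ holds in every gap. Here $\beta$ is the weight of the small disk and $\alpha,\alpha'$ are the weights of its neighbors.
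\end{lemma}
\begin{proof}
A gap with sizes $a,c,a'$ needs length $\max\{2aa',2c(a+a')\}$, and an end next to a disk of size $a$ needs length $a^2$. These lengths also suffice. Indeed, a large disk is at distance at least $4$ from all non-neighboring large disks and at least $3$ from a non-neighboring wall, and Lemma~\ref{lem:shield} handles the small disks.

Up to an additive error in $[0,2\theta^2H^2]$, the gap length is
\[
2+2\theta(\alpha+\alpha')+\theta\max\{0,\beta-\alpha-\alpha'\}.
\]
The end length is $1+2\theta\alpha$, up to an error in $[0,\theta^2H^2]$. The minimum span of the order is therefore
\[
2\nu+4\theta S+\theta\sum_{\text{gaps}}\max\{0,\beta-\alpha-\alpha'\}+e,
\qquad 0\le e\le2\nu\theta^2H^2\le\theta/2.
\]
The lemma follows because the sum is an integer.
\end{proof}

\subparagraph{From a matching to a placement.}
Order the large disks as $FXYFXY\dots F$, making matched $X$- and $Y$-disks neighbors. The sums of neighboring weights are exactly the weights of the small disks, so Lemma~\ref{lem:alt} gives span at most $w$.

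\subparagraph{From a placement to a matching.}
Suppose the span is at most $w$. Summed over the gaps, $\beta$ gives $2S$, while $\alpha+\alpha'$ gives $2S$ minus the weights of the two outermost disks. By Lemma~\ref{lem:alt}, both outermost disks have type $F$, and $\beta=\alpha+\alpha'$ in every gap.

The weight sums for the type pairs $FF$, $FX$, $XX$, $FY$, $XY$, $YY$ lie in the disjoint ranges $\{0\}$, $(3U,4U]$, $(6U,8U]$, $(9U,10U]$, $(12U,14U]$, $(18U,20U]$. So the small disks of weights $3U+x_i$, $9U+y_i$, and $12U+t_i$ lie in gaps of type $FX$, $FY$, and $XY$, respectively. Every $X$-disk bounds two gaps, and the $FX$-gaps use up one copy of the multiset of $X$-weights. The $XY$-gaps thus use the other copy, and the same holds for the $Y$-weights. Hence the $XY$-gaps form the desired matching. This proves Theorem~\ref{thm:np}.

\section{A Lower Bound for Approximation Schemes}\label{sec:eth}

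\begin{theorem}\label{thm:eth}
Assume ETH, and let $\delta>0$. No algorithm computes, for every $\eps>0$, a $(1+\eps)$-approximation in time $2^{O(1/\eps^{1-\delta})}$ times a polynomial in the input length. This holds even for instances with $\rho\le9$.
\end{theorem}

We use a standard consequence of the sparsification lemma~\cite{ipz}, Dinur's quasi-linear PCP theorem~\cite{dinur}, and the reduction to bounded occurrences~\cite{py}; see also~\cite{ctv}. Under ETH there are constants $\Delta$ and $\sigma>0$ such that the following problem cannot be solved in time $2^{O(M^{1-\delta'})}$ for any $\delta'>0$. We are given a CNF formula with $M$ clauses, at most three variables per clause, and at most $\Delta$ clauses per variable. We must distinguish satisfiable formulas from \emph{far} ones, in which every assignment violates at least $\sigma M$ clauses.

We first turn the formula into a problem about $2m$ integers called \emph{items} and $m$ integers called \emph{targets}. A \emph{pairing} gives two items to each target, using every item once. A target is \emph{missed} if it differs from the sum of its items.

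\begin{lemma}\label{lem:numbers}
Fix an integer $d\ge2$. In polynomial time we can construct $2m$ items and $m$ targets in $\{0,\dots,U\}$, with $M\le m=O(M)$ and $m\le U=O(M^{1+4/d})$, such that the following holds. If the formula is satisfiable, some pairing misses no target. If it is far, every pairing misses at least $\kappa=\sigma M/\Delta$ targets.
\end{lemma}

The proof has three steps.

\subparagraph{An exact cover instance.}
The \emph{primary} elements are the variables and the clauses. For each occurrence of a variable $x$ in a clause $C$ there are two \emph{secondary} elements $(C,x,0)$ and $(C,x,1)$. We use the sets
\[
S(x,b)=\{x\}\cup\{(C,x,b):C\ni x\},\qquad
S(C,\tau)=\{C\}\cup\{(C,x,1-\tau(x)):x\in C\},
\]
where $b\in\{0,1\}$ and $\tau$ ranges over the assignments to the variables of $C$ that satisfy $C$. A satisfying assignment of the formula selects sets that cover every element exactly once. Each set has one primary element and $h\ge1$ secondary ones, where $h$ depends only on the primary element. The incidence graph of sets and elements has size $O(M)$ and bounded degree.

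\subparagraph{Wires and labels.}
Replace each edge of the incidence graph by a path of $2d-1$ edges, called a \emph{wire}, and let $m$ be the number of edges of the resulting graph $G$. Every node of $G$ gets as many \emph{labels} as its degree, and every edge gets a \emph{demand}.
\begin{itemize}
\item A set with secondary elements $e_1,\dots,e_h$ has labels $0,1,\dots,h$.
\item A primary element has one label $h$, its \emph{token}. Its other labels are $0$. On its wires, inner nodes have labels $0,h$, and all demands are $h$.
\item A secondary element has one label $0$, its token. Its other labels are $1$. On the wire from a set to its element $e_i$, inner nodes have labels $0,1$. The edge at the set has demand $i$, and all other demands are $1$.
\end{itemize}
In a \emph{labeling}, some edges are \emph{met}: they receive one label from each endpoint, and these add up to the demand. No label may be used twice.

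Call a set \emph{intact} if all edges of its wires are met. For such a set, the labels at the two ends of its wire to $e_i$ add up to $i$, and those of its primary wire add up to $h$. So the set uses label $i-1$ or $i$ for $e_i$, and label $0$ or $h$ for the primary wire. Its labels are distinct, which leaves two possibilities. Either it uses $0$ for the primary wire and $i$ for every $e_i$, or it uses $h$ and $i-1$. In the first case it receives the tokens of all its elements, and we call it \emph{chosen}. In the second case it receives none. Conversely, these two patterns turn an exact cover into a labeling that meets all edges.

Given any labeling, make $x$ true if $S(x,1)$ is intact and chosen. Consider a clause $C$ such that all sets $S(C,\tau)$ and all sets $S(x,b)$ with $x\in C$ are intact. No other set contains $C$, a variable $x\in C$, or an element $(C,x,b)$. So each of these elements lies in exactly one chosen set. Thus one set $S(C,\tau)$ is chosen, and for each $x\in C$ so is $S(x,b)$, where $b$ is the value of $x$. As $(C,x,b)$ cannot lie in both, $\tau(x)=b$, and $C$ is satisfied. An edge that is not met affects one set, and so at most $\Delta$ clauses. For a far formula, every labeling therefore fails to meet at least $\kappa$ edges.

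\subparagraph{Small numbers.}
We now name the nodes so that each edge can be recognized from the sum of the names of its endpoints. Let $Q=\{0,\dots,q-1\}$, where $q=O(M^{1/d})$ is large enough to give all sets and elements distinct \emph{addresses} in $Q^d$.

Every permutation $\pi$ of $Q^d$ is a composition of $2d-1$ permutations, of which the $s$-th changes only coordinate $i(s)=\min\{s,2d-s\}$. This is the routing argument for Bene\v s networks~\cite{benes}, and it goes by induction on $d$. For each $v\in Q^d$, join the last $d-1$ coordinates of $v$ to those of $\pi(v)$. This defines a $q$-regular bipartite multigraph, whose edges we color properly with colors from $Q$. Replace the first coordinate of each $v$ by its color, treat each color class by induction, and finally correct the first coordinate.

Split the incidence graph into $O(1)$ matchings, extend each to a permutation of the addresses, and decompose it as above. This gives an address $v(\omega)$ to every node $\omega$ of $G$. The \emph{stage} of a node is its position $s\in\{0,\dots,2d-1\}$ on its wire, counted from the set. Its \emph{type} consists of its stage and, for an inner node, its matching. There are $O(1)$ types, and type and address together determine the node. The name $f(\omega)$ is the vector consisting of
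\begin{itemize}
\item the address $v(\omega)$ and the number $\|v(\omega)\|_2^2$;
\item a unit vector indicating the type;
\item two \emph{pins}, numbered $0$ and $1$. At stage $s\ge1$, pin $s\bmod2$ equals coordinate $i(s)$ of $v(\omega)$. All other pins are zero.
\end{itemize}

Let $\omega\omega'$ be an edge from stage $s-1$ to stage $s$, and suppose that $f(\psi)+f(\psi')=f(\omega)+f(\omega')$. We claim that $\{\psi,\psi'\}=\{\omega,\omega'\}$. By the type coordinates, we may assume that $\psi$ has the type of $\omega$ and $\psi'$ that of $\omega'$. Pin $s\bmod2$ shows that the addresses of $\psi'$ and $\omega'$ agree in coordinate $i(s)$. By the address sum, so do those of $\psi$ and $\omega$. After deleting this coordinate, $\omega$ and $\omega'$ have the same address $z$. The shortened addresses $y,y'$ of $\psi,\psi'$ satisfy $y+y'=2z$ and $\|y\|^2+\|y'\|^2=2\|z\|^2$. As in Behrend's construction~\cite{behrend}, this forces $y=y'=z$, proving the claim.

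For every label $\ell$ of a node $\omega$ we create the item $(f(\omega),\ell)$. For every edge $\omega\omega'$ with demand $t$ we create the target $(f(\omega)+f(\omega'),t)$. We read these vectors as integers in a mixed radix system, with radices large enough to hold every target and every sum of two items without carries. The integers are then $O(q^d\cdot q^2\cdot q^2)=O(M^{1+4/d})$. By the claim, the targets that a pairing does not miss are the met edges of a labeling. Conversely, a labeling that meets all edges is a pairing that misses nothing. This proves Lemma~\ref{lem:numbers}.

\subparagraph{From numbers to disks.}
We may assume that the items and the targets have the same total, since otherwise we know that the formula is unsatisfiable. Let $\theta=1/(1000U)$. We take
\begin{itemize}
\item $m+1$ \emph{frame disks} of size $1$, and two \emph{end disks} of size $0.4$;
\item for each item $X$, an \emph{item disk} of size $0.35+\theta X$;
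\item for each target $T$, a \emph{target disk} whose size $y$ satisfies $1/(1+y)=0.7+\theta T$.
\end{itemize}
Target disks have size in $(0.42,0.43)$, and $\rho\le0.35^{-2}<9$. The frame disks cut the span into two ends and $m$ gaps. A gap holding disks of sizes $x,y,z$, in this order, has length at least
\begin{equation}\label{eq:gap}
2x+2xy+2yz+2z=2(x+z)(1+y).
\end{equation}
If these disks represent an item $X$, a target $T$, and an item $Z$, then this value equals $2+2\theta(1+y)(X+Z-T)$.

Suppose that some pairing misses no target. We put each target disk between its two item disks in a gap of length $2$, with consecutive disks touching. The target disk avoids the frame disks, since $2x(1+y)>0.99>2y$. Lemma~\ref{lem:shield} excludes all other overlaps. An end disk fits in an end of length $1$, since $0.8+0.16<1$. So $\OPT\le2(m+1)$.

Suppose now that a placement has span less than $2(m+1)+\kappa\theta$. As $\kappa\theta\le0.001$, every end has length in $[1,1.001)$ and every gap has length in $[2,2.001)$. We observe the following.
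\begin{enumerate}
\item[(a)] An end holds at most one disk, since $0.7+3\cdot0.35^2>1.06$. A gap holds at most three, since $1.4+6\cdot0.35^2>2.13$. There are $3m+2$ disks besides the frame, so all these bounds are attained.
\item[(b)] The two outer disks in a gap are item disks, as otherwise (\ref{eq:gap}) is at least $2\cdot0.75\cdot1.35>2.02$. This accounts for all item disks.
\item[(c)] No target disk is in an end, since $0.84+0.42^2>1.01$. So the middle disk of every gap is a target disk.
\end{enumerate}
The gaps thus define a pairing. Its errors $X+Z-T$ are integers with sum zero, so the span exceeds $2(m+1)$ by at least
\[
2\theta\sum\max\{0,X+Z-T\}=\theta\sum|X+Z-T|.
\]
Hence fewer than $\kappa$ targets are missed, and the formula is not far.

A $(1+\eps)$-approximation with $\eps=\kappa\theta/(4(m+1))=\Omega(1/U)$ therefore distinguishes satisfiable formulas from far ones. For $0<\delta<1$ and $d>4/\delta$ we have $1/\eps^{1-\delta}=O(M^{1-\delta^2})$. This proves Theorem~\ref{thm:eth}.

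\section{A $(1+\eps)$-Approximation}\label{sec:scheme}

It suffices to achieve the factor $1+O(\eps)$ when $k=1/\eps$ is a sufficiently large power of two. All hidden constants in this section are absolute. We set $L=\log_2k$ and $\gamma=\eps^3$.

The algorithm sorts the disks and computes their load $\lambda$. It then tries every multiple $W$ of $\eps\lambda$ in $[2\lambda,35\lambda]$. By Lemma~\ref{lem:load}, one of these $O(k)$ values satisfies
\begin{equation}\label{eq:guess}
\OPT\le(1-2\eps)W\qquad\text{and}\qquad W\le(1+O(\eps))\OPT.
\end{equation}
We now fix $W$ and scale the instance so that $W=1$. The disks of radius less than $\eps/n$ have load at most $\eps$, and we set them aside. Each octave $u$ has $k$ \emph{standard radii} $u(k+j)/(2k)$, for $1\le j\le k$. We round each remaining radius up to a standard one, which increases it by a factor of at most $1+\eps$. Let $\cD$ be the rounded family, and let $R$ be the set of its radii.

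\subparagraph{Layouts.}
A radius in $(\gamma^{t+1},\gamma^t]$ has \emph{level} $t$. Each level consists of $3L$ octaves, so $k$ consecutive levels contain $K=3Lk^2$ standard radii. A \emph{slot} of level $t$ is a disk whose radius is in $R$ and has level $t$, and whose footpoint is a multiple of $\eps\gamma^{t+2}$.

Let $J$ be the number of octaves in levels $0,\dots,k-1$ that meet $R$, or $J=1$ if there is none. Let $N$ be the smallest power of two with $N\ge k\sqrt J L^2$. Since $J\le3Lk$, we have $k\le N\le k^2$.

We cut $[0,1]$ into $k$ equal \emph{parts}, numbered $1,\dots,k$, and also into $N$ equal \emph{slabs}. For every $\ell\ge1$ up to the largest level in $R$ there is a \emph{band}~$\ell$. It is responsible for the levels $\ell+1,\dots,\ell+k-1$ in the part $p$ with $p\equiv\ell\pmod k$. Its \emph{cells} are the $\eps/\gamma^{\ell+1}$ intervals of length $\gamma^{\ell+1}$ that tile this part. There are $O(\log n)$ bands.

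A \emph{layout} is a set of slots lying in $[0,1]$ that consists of the following.
\begin{enumerate}
\item A set $\cP$ of non-overlapping \emph{portal slots}. These have level $0$, and each crosses a slab boundary.
\item For every slab, a \emph{filling}. If the slab is in part $p$, this is a set of non-overlapping slots of levels $0,\dots,p-1$ that lie in the slab and overlap no portal slot.
\item For every cell of every band $\ell$, a \emph{filling}. This is a set of non-overlapping slots of levels $\ell+1,\dots,\ell+k-1$ that lie in the cell.
\end{enumerate}
Thus part $p$ contains no slot of a level $t\ge1$ with $t\equiv p\pmod k$. Slots that are separated by such a missing level are allowed to overlap. The \emph{deficit} of a layout $\cS$ is the smallest $\eta\ge0$ such that
\[
\cS(r)\ge\cD(r)-\eta/r\qquad\text{for all }r\in R.
\]
We show that a layout of small deficit exists, that it yields a good placement, and that we can find one.

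\begin{lemma}\label{lem:exists}
If $\OPT\le1-2\eps$, then some layout has deficit $O(\eps)$.
\end{lemma}
\begin{proof}
Enlarge an optimal placement by the factor $(1+\eps)^2$. It still fits in $[0,1]$. Remove the disks that were set aside, and shrink every other disk to its rounded radius while keeping its footpoint. Now every footpoint distance is at least $1+\eps$ times the required one, and a disk of radius $r$ is at distance at least $\eps r$ from both walls.

Move each footpoint of level $t$ to the nearest multiple of $\eps\gamma^{t+2}$. All disks stay in $[0,1]$. Consider two disks whose levels differ by at most one, and let $s$ be the smaller radius. Their footpoint distance changes by at most $\eps s$, while the required distance is at least $2s$, so they do not overlap. By Lemma~\ref{lem:clean}, deleting disks of load $O(\eps)$ removes all overlaps.

We make three more deletions, and use (O1) to bound the loss in an octave $u$ of level $t\ge1$.
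\begin{enumerate}
\item[(a)] Delete the disks of positive level that cross a slab boundary. We lose at most $2N\le2\eps/u$ disks, since $u\le\eps^3$. Every remaining disk of positive level lies in a slab, and so in a part.
\item[(b)] For every $t\ge1$, delete the disks of level $t$ in the part $p\equiv t\pmod k$. We lose at most $\eps/u$ disks.
\item[(c)] A remaining disk of level $t>p$ in part $p$ belongs to a unique band $\ell<t$. Delete it if it crosses a cell boundary of this band. We lose at most $2\sum_{\ell<t}\eps\gamma^{-\ell-1}\le4\eps\gamma^{-t}\le4\eps/u$ disks.
\end{enumerate}
The surviving disks form a layout. By (O2) the deleted disks have load $O(\eps)$, which bounds the deficit.
\end{proof}

We store a layout as a list of fillings, each with the number of consecutive cells that use it. This is possible because the cells of a band have the same slots up to translation.

\begin{lemma}\label{lem:realize}
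From a layout $\cS$ of deficit $\eta$ we can compute a placement of all input disks with span at most $1+34\eta+O(\eps)$. This takes $O(n\log n)$ time, plus a polynomial in the size of the stored layout.
\end{lemma}
\begin{proof}
Go through $\cD$ by decreasing radius. Give each disk the largest free slot if this slot is large enough, and otherwise reject the disk. When a disk of radius $r$ is rejected, all slots of radius at least $r$ are taken. So at most $\cD(r)-\cS(r)\le\eta/r$ disks have been rejected up to and including this one. The rejected disks therefore have load at most $\eta$. Only the $n$ largest slots need to be listed.

If two slots overlap, then one belongs to some band $\ell$, and the other is a portal slot, a slot of a slab in the same part, or a slot of a band $\ell'\le\ell-k$. The first has level at least $\ell+1$ and the second has level at most $\ell-1$. So Lemma~\ref{lem:clean} applies to $\cS$.

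Go through the used slots by decreasing radius, and keep a slot if it overlaps no slot kept so far. By Lemma~\ref{lem:shield} it is enough to test its two neighbors, which we find in a search tree. By Lemma~\ref{lem:clean}, the disks of the discarded slots have load $O(\eps)$.

Each disk with a kept slot is placed on the footpoint of that slot. All other input disks together have load $\eta+O(\eps)$, and we place them to the right of $1$ using Lemma~\ref{lem:load}.
\end{proof}

\subparagraph{Finding a layout.}
We need two tools. The first is an interval dynamic program. A much more general result, for outerstring graphs, is due to Keil et al.~\cite{keil}.

\begin{lemma}\label{lem:dp}
Given $m$ weighted disks with fixed footpoints, a non-overlapping subset of maximum weight can be found in $O(m^3)$ time.
\end{lemma}
\begin{proof}
Add two disks that are larger than all others and far away on the left and right. For non-overlapping disks $A$ and $B$, call $C$ \emph{eligible} if its footpoint is between theirs, $c\le\min\{a,b\}$, and $C$ overlaps neither of them. Let $g(A,B)$ be the maximum weight of a non-overlapping set of eligible disks. Then
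\[
g(A,B)=\max\Big\{0,\ \max_{C\text{ eligible}}\big(\mathrm{weight}(C)+g(A,C)+g(C,B)\big)\Big\}.
\]
For ``$\le$'', let $C$ be a largest disk of an optimal set. For ``$\ge$'', note that by Lemma~\ref{lem:shield} no disk counted on one side of $C$ overlaps a disk on the other side, including $A$ or $B$.
\end{proof}

The second tool rests on a theorem of Banaszczyk~\cite{bana}: any vectors of Euclidean norm at most $1$ in $\mathbb R^D$ have a signed sum of maximum norm $O(\sqrt{\log2D})$. We apply it one binary digit at a time, as in~\cite{lsv}.

\begin{lemma}\label{lem:round}
Let $V_1,\dots,V_N\subset\mathbb R^D$ be finite sets of vectors of Euclidean norm at most $1$, and let $y_i$ be a convex combination of $V_i$. Then there are $v_i\in V_i$ with $\|\sum_i(v_i-y_i)\|_\infty=O(\sqrt{\log2D})$.
\end{lemma}
\begin{proof}
By continuity we may assume that all coefficients are multiples of $2^{-b}$ for some $b$. If $b\ge1$, then in each $V_i$ an even number of vectors have a coefficient that is an odd multiple of $2^{-b}$. Pair up these vectors within each $V_i$, and apply Banaszczyk's theorem to the differences of all pairs. In each pair, move weight $2^{-b}$ from one vector to the other as the sign dictates. The coefficients remain non-negative and become multiples of $2^{-b+1}$. The point $\sum_iy_i$ moves by $O(2^{-b}\sqrt{\log2D})$ in the maximum norm. Repeat until $b=0$.
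\end{proof}

\begin{lemma}\label{lem:find}
Given the portal set $\cP$, we can find in time $2^{O(NL)}(\log n)^{O(1)}$ a layout whose deficit is at most $O(\eps)$ larger than that of any layout with this portal set.
\end{lemma}
\begin{proof}
A \emph{host} $H$ is a slab or a band. Let $m_H=1$ for a slab, and let $m_H$ be the number of cells for a band. We use a variable $x_{H,F}\ge0$ for each filling $F$ of the slab $H$, or of a cell of the band $H$. Consider the linear program that minimizes $\eta\ge0$ subject to
\begin{align*}
\sum_Fx_{H,F}&=m_H&&\text{for every host }H,\\
\cP(r)+\sum_{H,F}x_{H,F}\,F(r)&\ge\cD(r)-\eta/r&&\text{for every }r\in R.
\end{align*}
Every layout with portal set $\cP$ gives a feasible solution whose value is its deficit.

The number of constraints and the bit length of the coefficients are polynomial in $k$ and $\log n$. To separate the dual program, we must find for each host a filling that maximizes $\sum_r\pi_rF(r)$, for given numbers $\pi_r$. This objective is a sum of slot weights. A slab or cell has only $2^{O(kL)}$ admissible slots, because it uses at most $k$ consecutive levels. So Lemma~\ref{lem:dp} solves the separation problem, and the ellipsoid method~\cite{gls,kk} yields an optimal primal solution in time $2^{O(kL)}(\log n)^{O(1)}$. The fillings of a host use at most $K$ different radii. By Carath\'eodory's theorem, we can therefore arrange that each host has at most $K+1$ non-zero variables.

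We round the variables of the bands down, and leave the unused cells empty. A filling of band $\ell$ has $F(r)\le\gamma^{\ell+1}/(2r)$. So the left-hand side for $r$ decreases by at most
\[
(K+1)\sum_{\ell\ge1}\frac{\gamma^{\ell+1}}{2r}\le\frac{(K+1)\gamma^2}r\le\frac\eps r.
\]

It remains to pick one filling for each slab. We try all the at most $(K+1)^N=2^{O(NL)}$ combinations of fillings with non-zero variables, and keep the one of least deficit. To see that a good combination exists, consider the $J$ octaves that slab fillings can use. Halve the list of $k$ standard radii of each such octave recursively. This gives $L+1$ generations of \emph{blocks}, and at most $2kJ$ blocks in all.

To a slab filling $F$ we associate a vector with one coordinate per block. For a block of octave $u$, the coordinate is $Nu$ times the number of slots of $F$ with radius in the block. By (O1), the coordinates for one generation of one octave add up to at most $1$. So the vector has Euclidean norm at most $\sqrt{J(L+1)}$. Since $\log(4kJ)=O(L)$, Lemma~\ref{lem:round} provides a combination in which every coordinate of the total differs from its fractional value by $O(\sqrt JL)$. For a block of octave $u$, the number of slots thus changes by
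\[
O\Big(\frac{\sqrt JL}{Nu}\Big)=O\Big(\frac\eps{Lu}\Big).
\]
If $r$ is in octave $u$, then the relevant radii that are at least $r$ form at most $L+1$ blocks of octave $u$ and one block of each larger octave. Hence the left-hand side for $r$ changes by $O(\eps/u)=O(\eps/r)$.
\end{proof}

\subparagraph{The complete algorithm.}
For each $W$ we apply Lemma~\ref{lem:find} to every possible portal set. There are $k^{O(1)}$ slots of level $0$, and by (O1) a portal set contains at most $6LN$ of them. So there are $2^{O(NL^2)}$ portal sets. The set $R$ and the numbers $\cD(r)$ are obtained by $O(k\log(nk))$ binary searches in the sorted input.

Among all values $W$ and all layouts found, we select the pair that minimizes $W(1+34\eta)$, where $\eta$ is the deficit. Only for this pair do we apply Lemma~\ref{lem:realize}. By Lemmas~\ref{lem:exists} and~\ref{lem:find}, the value $W$ of (\ref{eq:guess}) has a layout with $\eta=O(\eps)$ among those found. The resulting span is therefore at most $(1+O(\eps))\OPT$.

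The running time is $O(n\log n)+2^{O(NL^2)}(\log n)^{O(1)}$. The inequality $ab\le a^2+b^2$ turns this into $O(n\log n)+2^{O(NL^2)}$. Finally, $NL^2=O(k\sqrt JL^4)$, and $J$ is at most $3Lk$, $O(\log2\rho)$, and $O(\log(n/\eps))$. We have proved our main result.

\begin{theorem}\label{thm:scheme}
For $0<\eps\le1/2$, a placement of span at most $(1+\eps)\OPT$ can be computed deterministically in time
\[
O(n\log n)+2^{O(\eps^{-1}\sqrt{J^*}\log^4(1/\eps))},\qquad\text{where }
J^*=\min\Big\{\log2\rho,\ \log\frac n\eps,\ \frac1\eps\log\frac1\eps\Big\}.
\]
The second term is always $2^{\tilde O(\eps^{-3/2})}$, and it is $2^{\tilde O(1/\eps)}$ if $\rho$ or $n$ is at most polynomial in $1/\eps$.
\end{theorem}

\subparagraph{Triangles.}
In triangle scheduling~\cite{duerr} we are given numbers $p_1,\dots,p_n>0$. We seek starting times $s_i\ge0$ with $|s_i-s_j|\ge\min\{p_i,p_j\}$ for $i\ne j$ that minimize $\max_i(s_i+p_i)$.

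\begin{corollary}
Triangle scheduling has a $(1+\eps)$-approximation with the running time of Theorem~\ref{thm:scheme}.
\end{corollary}
\begin{proof}
Give job $i$ the radius $p_i/2$, the footpoint $s_i$, and the extent $[s_i,s_i+p_i]$. The required footpoint distance for radii $r,r'$ is now $2\min\{r,r'\}$. Sections~\ref{sec:prelim} and~\ref{sec:scheme} use only the following properties, all of which still hold.
\begin{itemize}
\item The required distance scales with the radii, is monotone in them, lies between $2\min\{r,r'\}$ and $2\sqrt{rr'}$, and satisfies Lemma~\ref{lem:shield}.
\item An object of radius $r$ has an extent of length $2r$, which shrinks towards the footpoint as $r$ decreases.
\item Objects whose extents have disjoint interiors do not overlap.
\end{itemize}
The one difference is that in Lemma~\ref{lem:exists} a job need not have any slack at the left wall. This does no harm, because rounding keeps its footpoint non-negative.
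\end{proof}

\section{Conclusions}

The shelf problem admits an efficient polynomial-time approximation scheme, and its exact version becomes NP-hard as soon as the ratio of radii may exceed four. Under ETH, for every fixed bound of at least nine on this ratio, the best dependence on the precision is $2^{(1/\eps)^{1\pm o(1)}}$.

We have not determined the best dependence for unrestricted radii. Theorem~\ref{thm:scheme} matches the lower bound whenever $\min\{n,\rho\}\le2^{(1/\eps)^{o(1)}}$, but in general its exponent is $\tilde O(\eps^{-3/2})$. The extra factor is the term $\sqrt J$, which we pay for balancing $J$ octaves at once in Lemma~\ref{lem:find}. It remains open whether this factor can be avoided.

\begin{thebibliography}{99}\small
\bibitem{alt} H.~Alt, K.~Buchin, S.~Chaplick, O.~Cheong, P.~Kindermann, C.~Knauer, and F.~Stehn. Placing your coins on a shelf. \emph{J. Comput. Geom.} 9:312--327, 2018. arXiv:1707.01239.
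\bibitem{arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.
\bibitem{bana} W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. \emph{Random Structures Algorithms} 12:351--360, 1998.
\bibitem{behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA} 32, 1946.
\bibitem{benes} V.~E. Bene\v s. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{cjz} L.~Chen, K.~Jansen, and G.~Zhang. On the optimality of approximation schemes for the classical scheduling problem. arXiv:1310.0398, 2013.
\bibitem{ctv} L.~Chen, L.~Tao, and J.~Verschae. Tight running times for minimum $\ell_q$-norm load balancing: beyond exponential dependencies on $1/\epsilon$. arXiv:2107.06261, 2021.
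\bibitem{dellarriva} E.~Dell'Arriva, L.~de~Oliveira~Silva, and F.~K. Miyazawa. Geometric bin packing beyond convexity: approximation schemes without augmentation. arXiv:2611.04829, 2026.
\bibitem{dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54, 2007.
\bibitem{duerr} C.~D\"urr, Z.~Hanz\'alek, C.~Konrad, Y.~Seddik, R.~Sitters, \'O.~C. V\'asquez, and G.~Woeginger. The triangle scheduling problem. \emph{J. Scheduling} 21, 2018. arXiv:1602.04365.
\bibitem{epr} F.~Eisenbrand, D.~P\'alv\"olgyi, and T.~Rothvo\ss. Bin packing via discrepancy of permutations. \emph{ACM Trans. Algorithms} 9, 2013.
\bibitem{falconi} M.~Falconi. The minimum central circle for prescribed radius profiles. arXiv:2609.13630, 2026.
\bibitem{ford} L.~R. Ford. Fractions. \emph{Amer. Math. Monthly} 45, 1938.
\bibitem{gj} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
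\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{hm} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM} 32, 1985.
\bibitem{ipz} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
\bibitem{kk} N.~Karmarkar and R.~M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{Proc. FOCS}, 1982.
\bibitem{keil} J.~M. Keil, J.~S.~B. Mitchell, D.~Pradhan, and M.~Vatshelle. An algorithm for the maximum weight independent set problem on outerstring graphs. \emph{Comput. Geom.} 60, 2017.
\bibitem{lsv} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.} 7, 1986.
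\bibitem{miyazawa} F.~K. Miyazawa, L.~L.~C. Pedrosa, R.~C.~S. Schouery, M.~Sviridenko, and Y.~Wakabayashi. Polynomial-time approximation schemes for circle and other packing problems. \emph{Algorithmica} 76, 2016.
\bibitem{py} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43, 1991.
\end{thebibliography}

\end{document}
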